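\documentclass[12pt]{amsart}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\expe}{{\mathbb E}}
\newcommand{\pP}{{\mathsf P}}
\newcommand{\pE}{{\mathsf E}}
\newcommand{\ind}{{\mathbf 1}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
\Large Information-Directed Sampling With Arbitrarily Rare Successes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{10mm}

Abstract.
Russo and Van Roy asked whether information-directed sampling attains the
Lai--Robbins lower bound when the arms are independent. We answer the question
for Bernoulli arms with success probabilities $1>\mu_1\geq\dots\geq\mu_K>0$,
under a class of priors that includes all beta distributions. The bound is
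attained whenever the best arm and the second-best arm are both unique. If the
best arm is unique, the second place is shared, and
$\kappa=\log(1-\mu_1)/\log(1-\mu_2)$ exceeds $2$, the bound is still attained.
If instead $\kappa\leq2$, the regret after $T$ periods is $T^{1-\kappa/2+o(1)}$.
If the first place is shared, each inferior arm is used half as often as the
bound prescribes. The rule is therefore asymptotically optimal with two arms,
and has polynomial regret at some parameters with three or more. With $T$
replaced by $T\mu_1$, the estimates hold uniformly as the success probabilities
are scaled down to zero.

\vspace*{10mm}

Significance Statement.
Information-directed sampling is a Bayesian rule for sequential experiments
that weighs the expected loss from an action against what the action reveals
about the best one. It performs very well in simulations, but the guarantees for
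the original rule are averages over the prior. We determine its loss at the true
parameter. The loss matches the classical lower bound at almost every parameter,
even when successes are very rare. However, two equally good inferior options
can keep the rule away from the best option for long enough that the expected
loss grows like a power of the horizon.

\section{Introduction}
A blood bank has several letters that it can send to potential donors. Each
letter only rarely leads to a donation, and the response rates are unknown.
The bank contacts people one at a time and updates its beliefs by Bayes' rule.
To select the next letter it uses \emph{information-directed sampling} (IDS),
the rule of Russo and Van Roy (2014, 2018). That is, it randomizes so as to
minimize the square of its expected loss divided by the information it expects
to gain about which letter is best. How many donations does the bank lose,
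relative to sending the best letter from the start?

In general terms, there are $K$ arms, and arm $k$ succeeds with unknown
probability $\mu_k$. Suppose arm $1$ is best, and let $d$ be the
Kullback--Leibler divergence between Bernoulli distributions. Lai and Robbins
(1985) showed that if a rule has subpolynomial regret at every parameter, then
in $T$ periods it uses an inferior arm $i$ at least
$(1-o(1))\log T/d(\mu_i,\mu_1)$ times on average. Thompson sampling attains this
bound, see Kaufmann, Korda and Munos (2012) and Agrawal and Goyal (2013). Russo
and Van Roy (2018) found that IDS outperforms Thompson sampling in simulations
with Bernoulli arms, and they left open whether IDS attains the bound in
problems with independent arms.

We show that the answer depends on ties among the best three arms. Without such
ties IDS attains the bound. With a tie for first place it explores only half as
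much as the bound requires. As a consequence, a tie for second place can cause
polynomial regret, and we find the exponent. For instance, with uniform priors
and success probabilities $(0.6,0.5,0.5)$ the regret eventually exceeds
$T^{1/3}$. For given ratios between the success probabilities, our estimates
apply as soon as $T\mu_1$, the number of successes expected from the best arm,
exceeds a constant that does not grow when $\mu_1$ tends to zero.

The closest earlier result is due to Kirschner, Lattimore, Vernade and
Szepesv\'ari (2021). Building on Kirschner and Krause (2018), they design a
frequentist version of IDS that is asymptotically optimal for Gaussian linear
bandits with a unique best action. Their algorithm replaces both the posterior
loss and the mutual information by other quantities, and it adds a test that
decides when to stop exploring. For the original rule, Russo and Van Roy (2018)
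bound the regret averaged over the prior by $\sqrt{\frac12TK\log K}$. We know of
no earlier logarithmic upper bound or polynomial lower bound for that rule at a
fixed Bernoulli parameter.

Our method comes from Fudenberg, He and Imhof (2017), who study the estimation of
rare events from exogenous data. They enclose the prior between two multiples of
a mixture of conjugate densities. The enclosure survives updating, so it gives
bounds on posterior means that have small relative error and hold for every
sample. Randomness enters only afterwards, through exponential inequalities that
depend on the expected number of successes. We carry this scheme over from
posterior means to information gains. Bounds that cover every sample suit our
problem, because IDS chooses its own sample sizes and because the exponent of its
regret is determined by samples in which the best arm almost never succeeds.
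Kaufmann (2018) uses deterministic bounds on posterior tails to analyze
Bayes-UCB, with the means confined to a known compact interval. Fudenberg and He
(2026) use an enclosure of the prior to show that the normalized regret of a
patient Bayesian optimizer vanishes uniformly.

\section{Posterior beliefs and information gains}\label{secbeliefs}

We start with a single arm whose success probability $\theta$ has prior density
$\pi$ on $(0,1)$. Write
$d(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. The standard comparisons with
the Hellinger and chi-square distances give
\begin{equation}\label{dbounds}
(\sqrt x-\sqrt y)^2\leq d(x,y)\leq\frac{(x-y)^2}{y(1-y)}.
\end{equation}
The following condition is that of Fudenberg, He and Imhof (2017), specialized
to two outcomes.

\medskip

{\bf Condition $\boldsymbol{\mathcal P}$.} There are $\alpha,\beta>0$ such that
$\pi(\theta)/[\theta^{\alpha-1}(1-\theta)^{\beta-1}]$ extends to a positive
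continuous function on $[0,1]$.

\medskip

Let $\Pi$ be the posterior after $s$ successes in $n\geq0$ trials, let $f$ be its
density, and let $m$ be its mean. Proposition~1 of Fudenberg, He and Imhof (2017)
states that under Condition $\mathcal P$, for every $\delta>0$ there is a
$\gamma>0$ with
\begin{equation}\label{fhi}
(1-\delta)\frac{s+\alpha}{n+\gamma}\leq m\leq(1+\delta)\frac{s+\gamma}{n+\gamma}
\qquad\text{for all }0\leq s\leq n.
\end{equation}
We need companions of (\ref{fhi}) for the spread, the tails and the density of
the posterior.

\begin{proposition}\label{prop1}
Let $\pi$ satisfy Condition $\mathcal P$, and let $r\geq1$ and $\delta,y_0>0$.
There are constants $C,c>0$ and $\gamma_0\in\nats$ such that the following hold
for all $0\leq s\leq n$ and $x\in(0,1)$.

{\rm(a)} We have
\[
\Bigl(\int|\theta-m|^r\,d\Pi\Bigr)^{2/r}\leq C\,\frac{m(1-m)}{n+1},
\qquad
\int|\theta-x|\,d\Pi\geq\frac c{n+1}.
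\]

{\rm(b)} If $s+\gamma_0\leq nx$, then
$\Pi(\theta\geq x)\leq Ce^{-nd((s+\gamma_0)/n,\,x)}$. If $s-\gamma_0\geq nx$, then
$\Pi(\theta\leq x)\leq Ce^{-nd((s-\gamma_0)/n,\,x)}$.

{\rm(c)} If $nx(1-x)\geq y_0$, then
$f(x)\geq c\sqrt{n/x}\;e^{-(1+\delta)nd(s/n,\,x)}$.
\end{proposition}

Both propositions of this section are proved in the Supporting Information.

Now let there be $K\geq2$ arms. The decision maker regards their success
probabilities $\theta_1,\dots,\theta_K$ as independent, with positive densities
$\pi_1,\dots,\pi_K$. They remain independent after every history. Fix a history
in which arm $k$ has been used $n_k$ times, and let $\pP$ and $\pE$ denote
posterior probability and expectation. Let $I$ be the index of the largest
$\theta_k$, and put
\begin{gather*}
p_k=\pP(I=k),\qquad m_k=\pE\theta_k,\qquad m_{k|a}=\pE(\theta_k\mid I=a),\\
\Theta=\pE\theta_I,\qquad \Delta_k=\Theta-m_k,\qquad
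g_k=\sum_{a=1}^Kp_a\,d(m_{k|a},m_k).
\end{gather*}
Here $\Delta_k$ is the expected loss from using arm $k$ once, and $g_k$ is the
mutual information between $I$ and the next outcome of arm $k$. Both are
positive. IDS draws the next arm from a probability vector $w$ that minimizes
$D^2/G$, where
\[
D=\sum_kw_k\Delta_k,\qquad G=\sum_kw_kg_k.
\]
If there are several minimizers, the choice among them may depend on the history
in any way. From now on $w$, $D$ and $G$ refer to the chosen minimizer, and
\[
\rho=G/D
\]
is the information that IDS obtains per unit of loss.

\begin{proposition}\label{prop2}
The following hold after every history.

{\rm(a)} For every $j$, $D\leq2\Delta_j$ and $g_j\leq2\rho\Delta_j$.

{\rm(b)} $\frac12D\leq\sum_jp_j\Delta_j\leq12K\rho\Theta$.

{\rm(c)} If $w_i>0$ and $z=m_j-m_i>0$, then $\rho\leq g_i/(2z)$ and
$w_i\leq24K\rho\,(1+m_i/z)$.

{\rm(d)} If $\pi_k$ satisfies Condition $\mathcal P$ and $\epsilon\in(0,1)$, then
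\[
g_k\leq C\,\frac{\min(p_k,1-p_k)^{1-\epsilon}}{n_k+1},
\]
where $C$ depends only on $\pi_k$, $K$ and $\epsilon$.
\end{proposition}

\begin{rem}
Part (a) follows from the first-order condition for $w$. The inequality
$D\leq2\Delta_j$ is known, see Kirschner et al.\ (2021). Part (b) adapts the
argument of Russo and Van Roy (2016) for Thompson sampling. We use
(\ref{dbounds}) in place of Pinsker's inequality to gain the factor $\Theta$,
which matters when successes are rare. Bubeck and Sellke (2020) make related
refinements for small losses. Part (d) is where Proposition~\ref{prop1} enters.
\end{rem}

\section{Regret of information-directed sampling}\label{secregret}

Let $\mu\in(0,1)^K$ be the true parameter, and let $\prob_\mu$ and $\expe_\mu$
refer to the process generated by IDS under $\mu$. Throughout this section the
arms are labelled so that $\mu_1\geq\dots\geq\mu_K$. The decision maker knows
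neither the labelling nor the horizon $T$. Let $n_k(T)$ be the number of times
arm $k$ is used in the first $T$ periods. Define
\[
R_T=\sum_k(\mu_1-\mu_k)\,\expe_\mu n_k(T),\qquad
\tau=T\mu_1,\qquad
\kappa=\frac{\log(1-\mu_1)}{\log(1-\mu_2)}.
\]
The quantity $R_T$ is the regret.

For $\eta\in(0,1)$, let $\mathcal M(\eta)$ be the set of parameters such that
$\mu_1\leq1-\eta$, $\mu_K\geq\eta\mu_1$, and any two coordinates are either equal
or at least $\eta\mu_1$ apart. Every $\mu\in(0,1)^K$ lies in some
$\mathcal M(\eta)$. Each $\mathcal M(\eta)$ is closed under multiplication by
numbers in $(0,1)$, so it contains parameters with arbitrarily rare successes.
In the three theorems below, $N$ depends only on $\epsilon$, $\eta$ and the priors.

\begin{theorem}\label{thm1}
Let $\pi_1,\dots,\pi_K$ satisfy Condition $\mathcal P$, and let
$\epsilon,\eta\in(0,1)$. There is an $N$ with the following property. Suppose
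that $\mu\in\mathcal M(\eta)$, that $\mu_1>\mu_2$, and that either only one arm
has mean $\mu_2$ or $\kappa\geq2+\eta$. If $\tau\geq N$, then for every $i\geq2$,
\[
(1-\epsilon)\frac{\log\tau}{d(\mu_i,\mu_1)}\leq\expe_\mu n_i(T)
\leq(1+\epsilon)\frac{\log\tau}{d(\mu_i,\mu_1)}.
\]
\end{theorem}

A tie for first place halves the amount of exploration.

\begin{theorem}\label{thm2}
Let $\pi_1,\dots,\pi_K$ satisfy Condition $\mathcal P$, and let
$\epsilon,\eta\in(0,1)$. There is an $N$ such that if $\mu\in\mathcal M(\eta)$,
$\mu_1=\mu_2>\mu_i$ and $\tau\geq N$, then
\[
\Bigl(\frac12-\epsilon\Bigr)\frac{\log\tau}{d(\mu_i,\mu_1)}\leq\expe_\mu n_i(T)
\leq\Bigl(\frac12+\epsilon\Bigr)\frac{\log\tau}{d(\mu_i,\mu_1)}.
\]
\end{theorem}

A rule that explores less than the Lai--Robbins bound at one parameter cannot
have subpolynomial regret at all the others. The next theorem shows where IDS
fails and by how much.

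\begin{theorem}\label{thm3}
Let $\pi_1,\dots,\pi_K$ satisfy Condition $\mathcal P$, and let
$\epsilon,\eta\in(0,1)$. There is an $N$ such that if $\mu\in\mathcal M(\eta)$,
$\mu_1>\mu_2=\mu_3$, $\kappa\leq2$ and $\tau\geq N$, then
\[
\tau^{1-\kappa/2-\epsilon}\leq R_T\leq\tau^{1-\kappa/2+\epsilon}.
\]
\end{theorem}

Section~\ref{secproofs} contains the proofs of the three theorems.

Here is an informal account of the role of ties, for fixed $\mu$. When two tied
arms are in the lead after $t$ periods, using one of them costs about $t^{-1/2}$
and yields information of about $t^{-1}$. Hence $\rho$ is about $t^{-1/2}$. The
information is useless, since the arms are equally good, but IDS values it. By
Proposition~\ref{prop2}(c), an arm that looks clearly worse and has posterior
probability $q$ of being best is then ignored until $t$ is about $q^{-2}$.
Without the tie it would be tried after about $q^{-1}$ periods. If the best arm
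begins with $n$ failures, then $q$ is about $(1-\mu_2)^n$, and this happens with
probability $(1-\mu_1)^n$, which is about $q^\kappa$. Taking $q=T^{-1/2}$ gives a
regret of $T^{1-\kappa/2}$. Ratios of divergences such as $\kappa$ also govern the
tails of the regret of other algorithms, see Fan and Glynn (2021).

For fixed $\mu$ we have $\log\tau/\log T\to1$, so the theorems answer the
question of Russo and Van Roy as follows.

\begin{corollary}\label{cor1}
Let $\pi_1,\dots,\pi_K$ satisfy Condition $\mathcal P$. Then
\[
\lim_{T\to\infty}\frac{R_T}{\log T}
=\sum_{i:\,\mu_i<\mu_1}\frac{\mu_1-\mu_i}{d(\mu_i,\mu_1)}
\]
for every $\mu\in(0,1)^K$ if $K=2$, and for every $\mu$ with
$\mu_1>\mu_2>\mu_3$ if $K\geq3$. If $K\geq3$, then for every $a\in(0,\frac12)$
there is a $\mu$ with a unique best arm at which $R_T=T^{a+o(1)}$.
\end{corollary}

The only parameters in $(0,1)^K$ at which we do not decide whether the
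Lai--Robbins bound is attained are those with $\mu_1>\mu_2=\mu_3$ and $\kappa=2$.
There Theorem~\ref{thm3} gives $R_T=T^{o(1)}$.

When successes are rare, $\kappa$ is close to $\mu_1/\mu_2$. Suppose the blood
bank has two equally effective letters and a third that is $20$ percent more
effective. If the third letter would bring in $\tau$ donations and $\tau$ is
large, then the bank loses about $\tau^{0.4}$ of them. If the third letter is
three times as effective as the others, the loss is of order $\log\tau$.

Uniformity over rare successes requires some restriction on the priors. The next
example shows this with a prior that Fudenberg, He and Imhof (2017) use for a
similar purpose.

\begin{example}\label{ex1}
Let $K=2$, let $\pi_1$ be uniform, and let $\pi_2(\theta)\propto e^{-1/\theta}$.
Fix any $\tau>0$ and let $\mu=(\tau/T,\tau/(2T))$. Then
$\expe_\mu n_2(T)/T\to1$ as $T\to\infty$.
\end{example}

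These parameters lie in $\mathcal M(\frac12)$ when $T\geq2\tau$. Under Condition
$\mathcal P$, the share of the inferior arm would be of order $(\log\tau)/\tau$
for large $\tau$.

The following example shows that at a given horizon the large regret does not
require an exact tie. In particular, the separation of the means cannot be
dropped from Theorem~\ref{thm1}.

\begin{example}\label{ex2}
Let $K=3$, let the priors satisfy Condition $\mathcal P$, and let the true
parameter be $(0.6,\,0.5,\,0.5-T^{-1/2})$. Then $R_T\geq T^{1/3}$ for all large $T$.
\end{example}

We verify both examples in the Supporting Information.

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}}\label{secproofs}

Fix $\eta$, and assume without loss of generality that $\epsilon\leq\eta/10$. Let
$\mu\in\mathcal M(\eta)$ and write $\lambda=\mu_1$, so that $\tau=T\lambda$. We
will choose a small $\xi\in(0,\eta/10]$ and then a large $H\geq1$. The letters
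$C$ and $c$ denote positive constants that may change from line to line. They
may depend on the priors and on $\eta,\epsilon,\xi,H$, but not on $\mu$, $T$ or
the outcomes. Terms $o(1)$ tend to zero as $\tau\to\infty$, uniformly in $\mu$.

The function $(\lambda,x,y)\mapsto d(\lambda x,\lambda y)/\lambda$, where
$x\geq0$ and $y>0$, extends continuously to $\lambda=0$, and it is positive when
$x\neq y$. By compactness, $c\lambda\leq d(\mu_i,\lambda)\leq C\lambda$ whenever
$\mu_i<\lambda$. For the same reason, shifting the arguments of
$d(\mu_i,\lambda)$ or $d(0,\mu_k)$ by a small multiple of $\lambda$ changes these
divergences by a factor close to $1$, uniformly on $\mathcal M(\eta)$. We refer
to this fact as \emph{uniform continuity}.

Draw in advance a table $X$ that contains an infinite sequence of outcomes for
each arm. Let $S_{k,n}$ be the number of successes among the first $n$ outcomes
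of arm $k$, and let $\Pi_{k,n}$ and $m_{k,n}$ be the corresponding posterior and
its mean. Let $L$ be the least integer that is at least $H/\lambda$ and satisfies
\[
|S_{k,n}/n-\mu_k|\leq\xi\lambda\qquad\text{for all $k$ and all }n\geq L.
\]
Put $\Lambda=\lambda L\geq1$ and $\psi(n)=\exp(-\xi^2\lambda n/20)$.

Two lemmas describe the table. Lemma~\ref{la1} says that beliefs about an arm are
accurate after $L$ trials. Lemma~\ref{la2} bounds the probability that beliefs
about an arm ever become very pessimistic. Neither involves IDS, and we defer
their proofs to the Supporting Information.

\begin{lemma}\label{la1}
Let $\xi$ be sufficiently small and then $H$ sufficiently large. Each moment of
$\Lambda$ is bounded uniformly on $\mathcal M(\eta)$. For all $k$ and $n\geq L$,
\[
|m_{k,n}-\mu_k|\leq2\xi\lambda,\qquad
\Pi_{k,n}(|\theta-\mu_k|\geq3\xi\lambda)\leq\psi(n)^2,
\]
and if $\mu_k<\lambda$, then
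$\Pi_{k,n}(\theta\geq\lambda-3\xi\lambda)\leq Ce^{-(1-\epsilon)nd(\mu_k,\lambda)}$.
\end{lemma}

\begin{lemma}\label{la2}
Let $\xi$ be sufficiently small. Let $\nu$ be a coordinate of $\mu$, let
$\mu_j>\nu$, and define
\[
q_j(\nu)=\frac1\lambda\inf_{n\geq0}\int(\theta-\nu-2\xi\lambda)^+\,d\Pi_{j,n},
\qquad
\kappa_j(\nu)=\frac{d(0,\mu_j)}{d(0,\nu)}.
\]
Then $\prob_\mu(q_j(\nu)<y)\leq Cy^{(1-\epsilon)\kappa_j(\nu)}$ for all $y>0$.
\end{lemma}

{\em Proof of the upper bounds.}
Let $\expe_X$ denote expectation given the table. Conditionally on $X$ and the
past, arm $k$ is still drawn with probability $w_k$. Arm $k$ is drawn at most
once at each value of its count $n_k$. Hence, for every function $\phi\geq0$,
which may depend on $X$,
\begin{equation}\label{count}
\expe_X\sum_{\text{periods}}\ \sum_kw_k\phi(n_k)\leq K\sum_{n\geq0}\phi(n).
\end{equation}
In particular, consider the periods in which the arms with counts below $M$ have
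total weight at least $y$. Their expected number is at most $K\lceil M\rceil/y$.

\medskip

{\em Step 1: Settled arms.}
Call arm $k$ \emph{settled} if $n_k\geq L$. Suppose that $i$ and $j$ are settled,
$\mu_i<\mu_j$ and $w_i>0$. By Lemma~\ref{la1}, $m_j-m_i\geq\eta\lambda/2$ and
$m_i\leq2\lambda$. If $I=i$, then $\theta_i\geq\mu_i+3\xi\lambda$ or
$\theta_j\leq\mu_j-3\xi\lambda$, so $p_i\leq\psi(n_i)^2+\psi(n_j)^2$. Since
$n_i\geq1/\lambda$, parts (c) and (d) of Proposition~\ref{prop2} give
\begin{equation}\label{inferior}
w_i\leq C_1\rho,\qquad
\rho\leq C_1p_i^{1-\epsilon}\leq C_1[\psi(n_i)+\psi(n_j)],
\end{equation}
where $C_1$ does not depend on $H$. As $\psi(L)\leq e^{-\xi^2H/20}$, we can now
fix $H$ so large that (\ref{inferior}) implies $w_i\leq1/(4K)$.

Call a period \emph{regular} if the unsettled arms have total weight less than
$\frac12$. By (\ref{count}), the expected number of other periods, given $X$, is
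at most $2KL$. The \emph{level} of a regular period is the largest true mean of a
settled arm. By the choice of $H$, in a regular period of level $\nu$ the settled
arms with mean $\nu$ have total weight at least $\frac14$.

In a regular period, let $\Delta_*$ be the least $\Delta_k$ among the settled
arms. Then $D\geq\Delta_*/2$ and $\Theta\leq2\lambda+\Delta_*$. Together with
Proposition~\ref{prop2}(b), this shows that for $q\in(0,1]$,
\begin{equation}\label{price}
\Delta_*\geq\lambda q\quad\text{implies}\quad
D\geq\frac{\lambda q}2,\quad\frac D\Theta\geq\frac q6,\quad\rho\geq\frac q{144K}.
\end{equation}

\medskip

{\em Step 2: The time spent at a low level.}
Let $\nu<\lambda$ be a coordinate of $\mu$, let $V(\nu)$ be the number of regular
periods of level $\nu$, and put
\[
q=q(\nu)=\min\Bigl\{1,\max_{j:\,\mu_j>\nu}q_j(\nu)\Bigr\}.
\]
By Lemma~\ref{la2}, $q>0$ almost surely. Let $b(\nu)=1$ if only one arm has mean
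$\nu$, and let $b(\nu)=2$ otherwise. We claim that
\begin{equation}\label{escape}
\expe_XV(\nu)\leq CL\,q^{-b(\nu)-\epsilon}.
\end{equation}
This bound plays the part that the geometric waiting times of Agrawal and Goyal
(2012, 2013) play for Thompson sampling.

Consider a regular period of level $\nu$. If $k$ is settled and $\mu_j>\nu$, then
$j\neq k$ and $m_k\leq\nu+2\xi\lambda$. By independence and Jensen's inequality,
\[
\Delta_k\geq\pE(\theta_j-\theta_k)^+\geq\pE(\theta_j-m_k)^+\geq\lambda q_j(\nu).
\]
So (\ref{price}) applies. Every arm has $g_k\leq2\rho\Delta_k\leq2\rho\Theta$.
Therefore, for every set $\mathcal J$ of arms,
\begin{equation}\label{weight}
\sum_{k\in\mathcal J}w_kg_k\geq\frac G2\quad\text{implies}\quad
\sum_{k\in\mathcal J}w_k\geq\frac D{4\Theta}\geq\frac q{24}.
\end{equation}

Suppose first that $b(\nu)=2$. By (\ref{weight}) and (\ref{count}), the periods of
level $\nu$ in which the unsettled arms contribute at least half of $G$ have
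expected number at most $24KL/q$. In the remaining ones, the settled arms
contribute at least $\rho D/2\geq c\lambda q^2$. By Proposition~\ref{prop2}(d),
the sum of $w_k/n_k$ over the settled arms is then at least $c_1\lambda q^2$ for
some constant $c_1>0$. Arms with counts above $M=2/(c_1\lambda q^2)$ contribute at
most $c_1\lambda q^2/2$ to this sum. Apply (\ref{count}) with
$\phi(n)=n^{-1}\ind\{L\leq n\leq M\}$. Since $L\geq1/\lambda$, we have
$\sum_n\phi(n)\leq C\log(e/q)$. So the remaining periods have expected number at
most $C\lambda^{-1}q^{-2}\log(e/q)$, and (\ref{escape}) follows.

Suppose next that $\ell$ is the only arm with mean $\nu$. Then
$w_\ell\geq\frac14$, so $\Delta_\ell\leq4D\leq8\Delta_j$ for every $j$ by
Proposition~\ref{prop2}(a). For $j\neq\ell$,
\[
9\Delta_j\geq\Delta_j+\Delta_\ell\geq\pE|\theta_j-\theta_\ell|
\geq\pE|\theta_j-m_\ell|\geq c/L.
\]
The last inequality follows from Proposition~\ref{prop1}(a) if $j$ is unsettled,
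and from $m_\ell-m_j\geq\eta\lambda/2$ if $j$ is settled. Thus
$\Theta=m_\ell+\Delta_\ell\leq2\lambda+8\Delta_j\leq C\Lambda\Delta_j$.
Proposition~\ref{prop2}(b) now gives $p_j\leq C\Lambda\rho$ for each $j\neq\ell$,
and so $1-p_\ell\leq C\Lambda\rho$. By Proposition~\ref{prop2}(d) and
(\ref{price}),
\[
g_\ell\leq\frac{C(\Lambda\rho)^{1-\epsilon}}{n_\ell}
\leq\frac{C\Lambda\rho\,q^{-\epsilon}}{n_\ell},
\qquad G\geq\frac{\rho\lambda q}2.
\]
Hence $g_\ell\leq G/2$ whenever $n_\ell\geq M_1=C_2Lq^{-1-\epsilon}$, provided the
constant $C_2$ is large enough. Let $M_0=C_3\lambda^{-1}\log(e/q)$, with $C_3$ so
large that $2C_1\psi(M_0)<q/(144K)$. Increase $C_2$ if necessary so that
$M_1\geq M_0$.

Since $w_\ell\geq\frac14$, the periods of level $\nu$ with $n_\ell<M_1$ have
expected number at most $4K\lceil M_1\rceil$. In a period with $n_\ell\geq M_1$,
the arms other than $\ell$ have total weight at least $q/24$ by (\ref{weight}). A
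settled arm $i\neq\ell$ with $n_i\geq M_0$ has weight zero, because otherwise
(\ref{inferior}) with $j=\ell$ would contradict (\ref{price}). So arms with counts
below $\max(L,M_0)$ have total weight at least $q/24$. By (\ref{count}), these
periods have expected number at most $C(L+M_0)/q$. This completes the proof of
(\ref{escape}).

\medskip

{\em Step 3: Averaging over the table.}
Put $\kappa(\nu)=\sum_{j:\,\mu_j>\nu}\kappa_j(\nu)$. The outcomes of different arms
are independent, so Lemma~\ref{la2} gives
$\prob_\mu(q<y)\leq Cy^{(1-\epsilon)\kappa(\nu)}$. Suppose $a\in(0,1]$ satisfies
\begin{equation}\label{achoice}
a\,[b(\nu)+\epsilon]\leq(1-2\epsilon)\kappa(\nu).
\end{equation}
Then $\expe_\mu[\Lambda^aq^{-a(b(\nu)+\epsilon)}]\leq C$ by H\"older's inequality and
Lemma~\ref{la1}. Using (\ref{escape}) and $\min(\tau,y)\leq\tau^{1-a}y^a$, we obtain
\[
\lambda\,\expe_\mu\min\{T,V(\nu)\}\leq C\tau^{1-a}.
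\]

Convexity of $x\mapsto d(0,x)$ gives $\kappa_j(\nu)\geq\mu_j/\nu\geq1+\eta$. Since
$\epsilon\leq\eta/10$, condition (\ref{achoice}) holds with $a=1$ if $b(\nu)=1$, and
also if at least two arms have means above $\nu$. The only other case is
$\nu=\mu_2=\mu_3<\mu_1$, where $\kappa(\nu)=\kappa$. If $\kappa\geq2+\eta$, we can
again take $a=1$. If $\kappa\leq2$, we can take
$a=(1-2\epsilon)\kappa/(2+\epsilon)\geq\kappa/2-3\epsilon$.

Call a regular period of level $\lambda$ a \emph{top period}, and let $W$ be the
number of the first $T$ periods that are not top periods. We have shown that for
$\tau\geq1$,
\begin{equation}\label{Wbound}
\lambda\,\expe_\mu W\leq
\begin{cases}
C&\text{in Theorems~\ref{thm1} and \ref{thm2}},\\
C\tau^{1-\kappa/2+3\epsilon}&\text{in Theorem~\ref{thm3}}.
\end{cases}
\end{equation}

\medskip

{\em Step 4: Top periods.}
Let $\tau>1$ and $\mu_i<\lambda$. Let $U_i$ be the number of top periods up to $T$
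in which arm $i$ is used, and put
\[
\bar n=\frac{\log\tau}{(1-\epsilon)^2d(\mu_i,\lambda)}.
\]
In a top period, let $j$ be an arm with the largest count among the arms with mean
$\lambda$, and call its count $n^*$. This arm is settled. The arms with mean
$\lambda$ have total weight at least $\frac14$, so
$\psi(n^*)\leq4\sum_kw_k\psi(n_k)$. By (\ref{count}),
\begin{equation}\label{psisum}
\expe_X\sum_{\text{top periods}}\psi(n^*)\leq C/\lambda.
\end{equation}
If $I=i$, then $\theta_i\geq\lambda-3\xi\lambda$ or
$\theta_j\leq\lambda-3\xi\lambda$. So when $i$ is settled and $w_i>0$,
Lemma~\ref{la1} and (\ref{inferior}) give
\begin{equation}\label{top}
w_i\leq C_1\rho,\qquad\rho\leq C_4\bigl[\tau^{-n_i/\bar n}+\psi(n^*)\bigr].
\end{equation}
Arm $i$ is used at most $L+\bar n+1$ times while $n_i<\max(L,\bar n)$. In later top
periods, $w_i\leq C[\tau^{-1}+\psi(n^*)]$. Since $T/\tau=1/\lambda\leq L$, it
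follows from (\ref{psisum}) that
\begin{equation}\label{Ubound}
\expe_XU_i\leq\bar n+CL.
\end{equation}

Now $n_i(T)\leq U_i+W$, $\expe_\mu L\leq C/\lambda$ and
$\bar n\geq c\lambda^{-1}\log\tau$. In the setting of Theorem~\ref{thm1},
(\ref{Wbound}) and (\ref{Ubound}) therefore give
$\expe_\mu n_i(T)\leq(1+o(1))\bar n$. In the setting of Theorem~\ref{thm3}, they give
$R_T\leq C\tau^{1-\kappa/2+3\epsilon}+C\log\tau$. As $\epsilon$ is arbitrary, the
upper bounds in these two theorems follow.

\medskip

{\em Step 5: A tie for first place.}
Let $\mu_1=\mu_2$, let $\tau$ be large, and put $u=(\log\tau)^{1/3}$. Let $F$ be the
event that $|S_{k,n}-n\lambda|\leq u\sqrt{n\lambda}$ for all $k$ with
$\mu_k=\lambda$ and all $n\in[1/\lambda,T]$. The fourth central moment of $S_{k,n}$
is at most $3(n\lambda)^2+n\lambda$. Doob's inequality, applied on each of at most
$1+\log_2\tau$ dyadic blocks, gives
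$\prob_\mu(F^c)\leq Cu^{-4}\log\tau=o(1)$.

Suppose $F$ occurs. Let $\mu_k=\lambda$, $n\in[1/\lambda,T]$ and
$\sigma=\sqrt{\lambda/n}$, so that $\lambda\tau^{-1/2}\leq\sigma\leq\lambda$. If
$|x-\lambda|\leq\xi\sigma$, then $x(1-x)\geq\eta\lambda/4$, and
$nd(S_{k,n}/n,x)\leq Cu^2$ by (\ref{dbounds}). By Proposition~\ref{prop1}(c), the
density of $\Pi_{k,n}$ at these points is at least $c\sigma^{-1}e^{-Cu^2}$. Hence
\begin{equation}\label{overlap}
\Pi_{k,n}(\theta\leq\lambda)\geq ce^{-Cu^2},\qquad
\int(\theta-\lambda)^+\,d\Pi_{k,n}\geq c\lambda\tau^{-1/2}e^{-Cu^2}.
\end{equation}
The second inequality also holds for $n<1/\lambda$. In that case $\Pi_{k,n}$
dominates, in the likelihood ratio order, the posterior after
$\lceil1/\lambda\rceil$ failures and no success. By Proposition~\ref{prop1}(c),
that posterior has density at least $c/\lambda$ on $[\lambda,\lambda+\xi\lambda]$.

In a top period, Lemma~\ref{la1} shows that $\Delta_*=\Delta_k$ for a settled arm
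$k$ with mean $\lambda$. Let $j\neq k$ be another arm with mean $\lambda$, settled
or not. On $F$ and up to time $T$, independence and (\ref{overlap}) give
\[
\Delta_*\geq\pE(\theta_j-\lambda)^+\;\pP(\theta_k\leq\lambda)
\geq c\lambda\tau^{-1/2}e^{-Cu^2}.
\]
Since $u^2=o(\log\tau)$, (\ref{price}) implies that
$\rho\geq2C_4\tau^{-1/2-\epsilon}$ when $\tau$ is large. Suppose that
$n_i\geq\max\{L,(\frac12+\epsilon)\bar n\}$ and $w_i>0$. Then
$C_4\tau^{-n_i/\bar n}\leq\rho/2$, so (\ref{top}) gives
$w_i\leq2C_1C_4\psi(n^*)$. By (\ref{psisum}),
\[
\expe_XU_i\leq(\tfrac12+\epsilon)\bar n+CL\qquad\text{on }F.
\]
On $F^c$ we use (\ref{Ubound}). Together with (\ref{Wbound}), this yields
$\expe_\mu n_i(T)\leq(\frac12+\epsilon+o(1))\bar n$, which proves the upper bound in
Theorem~\ref{thm2}. $\Box$

\bigskip

{\em Proof of the lower bounds.}
We use the change-of-measure argument of Lai and Robbins (1985) in the form given
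by Garivier, M\'enard and Stoltz (2019). If $\mu$ and $\mu'$ differ only in
coordinate $i$, then for every sampling rule,
\begin{equation}\label{gms}
\begin{split}
\expe_\mu n_i(T)\,d(\mu_i,\mu_i')
&\geq d\Bigl(\frac{\expe_\mu n_i(T)}T,\frac{\expe_{\mu'}n_i(T)}T\Bigr)\\
&\geq\Bigl(1-\frac{\expe_\mu n_i(T)}T\Bigr)
\log\frac T{T-\expe_{\mu'}n_i(T)}-\log2.
\end{split}
\end{equation}
The upper bounds hold for each of the finitely many labellings of the arms, so we
may apply them to parameters whose coordinates are not in decreasing order. Fix
$\zeta\in(0,\eta/2]$. Constants and $o(1)$ terms may now depend on $\zeta$.

For Theorems~\ref{thm1} and \ref{thm2}, define $\mu'$ by replacing $\mu_i$ with
$(1+\zeta)\lambda$. Then $\mu'\in\mathcal M(\zeta/2)$, and $i$ is its unique best arm.
By the upper bounds, $\expe_\mu n_i(T)/T=o(1)$.

In Theorem~\ref{thm1}, arm $1$ is the unique second-best arm under $\mu'$. So
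$T-\expe_{\mu'}n_i(T)\leq C\lambda^{-1}\log\tau$, and the right-hand side of
(\ref{gms}) is at least $(1-o(1))\log\tau$.

In Theorem~\ref{thm2}, the second place is shared under $\mu'$. The value of
$\kappa$ at $\mu'$ lies in $(1,2]$, because $\zeta\leq1-\lambda$ implies
$1-(1+\zeta)\lambda\geq(1-\lambda)^2$. The upper bound in Theorem~\ref{thm3} gives
$T-\expe_{\mu'}n_i(T)\leq\lambda^{-1}\tau^{1/2+o(1)}$. So the right-hand side of
(\ref{gms}) is at least $(\frac12-o(1))\log\tau$.

By uniform continuity, $d(\mu_i,(1+\zeta)\lambda)/d(\mu_i,\lambda)\to1$ as
$\zeta\to0$, uniformly in $\mu$. This proves the lower bounds in both theorems.

For Theorem~\ref{thm3}, define $\mu^\circ$ by replacing $\mu_1$ with $\zeta\mu_2$.
Then $\mu^\circ\in\mathcal M(\zeta)$, arms $2$ and $3$ share the first place under
$\mu^\circ$, and $\eta\tau\leq T\mu_2\leq\tau$. By the upper bound in
Theorem~\ref{thm2},
\[
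\expe_{\mu^\circ}n_1(T)\leq\Bigl(\frac12+o(1)\Bigr)\frac{\log\tau}{d(\zeta\mu_2,\mu_2)},
\]
and in particular $\expe_{\mu^\circ}n_1(T)/T=o(1)$. Applying (\ref{gms}) to the pair
$(\mu^\circ,\mu)$, we get
\[
\log\frac T{T-\expe_\mu n_1(T)}
\leq\Bigl(\frac{d(\zeta\mu_2,\mu_1)}{2\,d(\zeta\mu_2,\mu_2)}+o(1)\Bigr)\log\tau.
\]
By uniform continuity, the fraction on the right is at most $(\kappa+\epsilon)/2$
when $\zeta$ is small. Therefore
\[
R_T\geq\eta\lambda\,[T-\expe_\mu n_1(T)]
\geq\eta\,\tau^{1-\kappa/2-\epsilon/2-o(1)},
\]
which exceeds $\tau^{1-\kappa/2-\epsilon}$ for large $\tau$. $\Box$

\begin{rem}
Russo and Van Roy (2018) also consider a version of IDS in which $g_k$ is replaced
by the variance $v_k=\sum_ap_a(m_{k|a}-m_k)^2$. The three theorems hold for that
version if $N$ is allowed to depend on $\mu$. Indeed, the proofs use IDS only
through Proposition~\ref{prop2}. Part (a) has the same proof, and part (d) holds
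because $v_k\leq g_k$. For part (b), the sum $Z=\sum_jp_j\Delta_j$ satisfies
$Z\leq\sum_j\sqrt{p_jv_j}\leq\sqrt{2K\rho Z}$, so $Z\leq2K\rho$. Parts (b) and (c)
are used only when some arm is settled. Then $\Theta\geq\eta\lambda/2$, so both
hold with constants that depend on $\mu$.
\end{rem}

\bigskip

\begin{center}\textbf{References}\end{center}

\medskip

\noindent Agrawal, S. and Goyal, N. (2012). Analysis of Thompson sampling for the
multi-armed bandit problem. {\em Proc.\ 25th Conference on Learning Theory.}

\medskip

\noindent Agrawal, S. and Goyal, N. (2013). Further optimal regret bounds for
Thompson sampling. {\em Proc.\ 16th International Conference on Artificial
Intelligence and Statistics.}

\medskip

\noindent Bubeck, S. and Sellke, M. (2020). First-order Bayesian regret analysis of
Thompson sampling. {\em Proc.\ 31st International Conference on Algorithmic
Learning Theory.}

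\medskip

\noindent Fan, L. and Glynn, P. W. (2021). The fragility of optimized bandit
algorithms. arXiv:2109.13595.

\medskip

\noindent Fudenberg, D. and He, K. (2026). Patient learning in endogenous
environments. arXiv:2611.37896.

\medskip

\noindent Fudenberg, D., He, K. and Imhof, L. A. (2017). Bayesian posteriors for
arbitrarily rare events. {\em Proc.\ Natl.\ Acad.\ Sci.\ USA} {\bf 114} 4925-4929.

\medskip

\noindent Garivier, A., M\'enard, P. and Stoltz, G. (2019). Explore first, exploit
next: The true shape of regret in bandit problems. {\em Math.\ Oper.\ Res.}
{\bf 44} 377-399.

\medskip

\noindent Kaufmann, E. (2018). On Bayesian index policies for sequential resource
allocation. {\em Ann.\ Statist.} {\bf 46} 842-865.

\medskip

\noindent Kaufmann, E., Korda, N. and Munos, R. (2012). Thompson sampling: An
asymptotically optimal finite time analysis. arXiv:1205.4217.

\medskip

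\noindent Kirschner, J. and Krause, A. (2018). Information directed sampling and
bandits with heteroscedastic noise. arXiv:1801.09667.

\medskip

\noindent Kirschner, J., Lattimore, T., Vernade, C. and Szepesv\'ari, C. (2021).
Asymptotically optimal information-directed sampling. {\em Proc.\ 34th Conference
on Learning Theory} 2777-2821.

\medskip

\noindent Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive
allocation rules. {\em Adv.\ in Appl.\ Math.} {\bf 6} 4-22.

\medskip

\noindent Russo, D. and Van Roy, B. (2014). Learning to optimize via
information-directed sampling. {\em Advances in Neural Information Processing
Systems} {\bf 27} 1583-1591.

\medskip

\noindent Russo, D. and Van Roy, B. (2016). An information-theoretic analysis of
Thompson sampling. {\em J. Mach.\ Learn.\ Res.} {\bf 17}(68) 1-30.

\medskip

\noindent Russo, D. and Van Roy, B. (2018). Learning to optimize via
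information-directed sampling. {\em Oper.\ Res.} {\bf 66} 230-252.

\newpage

\begin{center}
\Large Supporting Information for
\end{center}
\begin{center}
\Large Information-Directed Sampling With Arbitrarily Rare Successes
\end{center}

\vspace*{5mm}

\noindent{\bf Proofs for Section~\ref{secbeliefs}.}

\medskip

{\em Proof of Proposition~\ref{prop1}.}
Let $h$ be the beta density with parameters $A=s+\alpha$ and $B=n-s+\beta$.
Condition $\mathcal P$ places $\pi$ between two positive multiples of the beta
density with parameters $\alpha$ and $\beta$. Multiplying by the likelihood and
normalizing, we obtain
\begin{equation}\label{enclose}
c\,h\leq f\leq C\,h,
\end{equation}
with constants that do not depend on $n$ or $s$.

(a) Let $\bar m=A/(A+B)$, and let $\sigma_r$ be the $L^r$ norm of $\theta-\bar m$
under $h$. Since $AB/(A+B)\geq\min(\alpha,\beta)/2$,
\[
\sigma_2^2=\frac{\bar m(1-\bar m)}{A+B+1}\geq\frac c{(n+1)^2}.
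\]
We have $[\theta(1-\theta)h]'=(A+B)(\bar m-\theta)h$ and
$\theta(1-\theta)\leq\bar m(1-\bar m)+|\theta-\bar m|$. For even $r$, integration by
parts and Lyapunov's inequality give
\begin{align*}
(A+B)\sigma_r^r&=(r-1)\int\theta(1-\theta)(\theta-\bar m)^{r-2}h\,d\theta\\
&\leq(r-1)\bigl[\bar m(1-\bar m)\sigma_r^{r-2}+\sigma_r^{r-1}\bigr].
\end{align*}
Hence $\sigma_r^2\leq C(\sigma_2^2+\sigma_2\sigma_r)$, so $\sigma_r\leq C\sigma_2$.
This bound extends to every $r\geq1$ because $\sigma_r$ increases with $r$.
H\"older's inequality $\sigma_2^2\leq\sigma_1^{2/3}\sigma_4^{4/3}$ then gives
$\sigma_1\geq c\sigma_2$.

Under any distribution, the $L^r$ distance from $\theta$ to its mean is at most twice
its $L^r$ distance to any constant. By (\ref{enclose}), it follows that
\[
\Bigl(\int|\theta-m|^r\,d\Pi\Bigr)^{1/r}\leq C\sigma_r\leq C\sigma_2,\qquad
\int|\theta-x|\,d\Pi\geq c\sigma_1\geq\frac c{n+1}.
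\]
Finally, (\ref{enclose}) implies $\bar m\leq Cm$ and $1-\bar m\leq C(1-m)$, so
$\sigma_2^2\leq Cm(1-m)/(n+1)$.

(b) Let $\gamma_0$ be an integer with $\gamma_0\geq\max(\alpha,\beta)$, and suppose
$s+\gamma_0\leq nx$. Then $n-s\geq1$, and $h$ is stochastically smaller than the beta
distribution with parameters $s+\gamma_0$ and $n-s$. The mass that the latter puts on
$[x,1]$ equals the probability that a binomial variable with parameters
$n+\gamma_0-1$ and $x$ is at most $s+\gamma_0-1$. This is at most the probability that
a binomial variable with parameters $n$ and $x$ is at most $s+\gamma_0$. Chernoff's
inequality and (\ref{enclose}) give the first bound. Exchanging successes and failures
gives the second.

(c) Here $n\geq1$. By Stirling's formula, for fixed $a>0$ the ratio of $\Gamma(k+a)$ to
$(k/e)^k(k+1)^{a-1/2}$ is bounded away from $0$ and $\infty$ over the integers
$k\geq0$, with $0^0=1$. Put $y=nd(s/n,x)$. Then
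\[
h(x)\geq c\sqrt{\frac n{x(1-x)}}
\Bigl(\frac{nx}{s+1}\Bigr)^{\alpha-\frac12}
\Bigl(\frac{n(1-x)}{n-s+1}\Bigr)^{\beta-\frac12}e^{-y}.
\]
By (\ref{dbounds}), $|\sqrt s-\sqrt{nx}|\leq\sqrt y$, so $s\leq2nx+2y$ and
$nx\leq2s+2y$. Since $nx\geq y_0$, the ratio $nx/(s+1)$ lies between $c/(1+y)$ and
$C(1+y)$. By symmetry, so does $n(1-x)/(n-s+1)$. The product of the two powers is
therefore at least $c(1+y)^{-C}$, which is at least a constant times $e^{-\delta y}$.
Now apply (\ref{enclose}). $\Box$

\bigskip

{\em Proof of Proposition~\ref{prop2}.}
(a) Move $w$ toward the point mass on arm $j$. The derivative of $\log(D^2/G)$ in this
direction is $2\Delta_j/D-1-g_j/G$, and it must be nonnegative. Thus
\begin{equation}\label{foc}
0\leq g_j\leq\rho\,(2\Delta_j-D),
\end{equation}
which gives both inequalities.

(b) Let $Z=\sum_jp_j\Delta_j$. By (a), $D\leq2Z$. Since $\Theta=\sum_jp_jm_{j|j}$, we
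have $Z=\sum_jp_j(m_{j|j}-m_j)$. Put $u_j=|\sqrt{m_{j|j}}-\sqrt{m_j}|$. By
(\ref{dbounds}) and (a), $p_ju_j^2\leq g_j\leq2\rho\Delta_j$. Both $m_j$ and $\Delta_j$
are at most $\Theta$, so
\[
p_j(m_{j|j}-m_j)\leq p_ju_j^2+2p_j\sqrt{m_j}\,u_j
\leq2\rho\Theta+2\sqrt{2\rho\Theta\,p_j\Delta_j}.
\]
Sum over $j$ and use the Cauchy--Schwarz inequality. With $y=2K\rho\Theta$, we get
$Z\leq y+2\sqrt{yZ}$. Hence $Z\leq(1+\sqrt2)^2y\leq6y$.

(c) The $w$-averages of $g_j$ and of $\rho(2\Delta_j-D)$ both equal $G$. So the second
inequality in (\ref{foc}) is an equality for every arm with positive weight. By (a),
\[
g_i=\rho\,(2\Delta_i-D)\geq2\rho\,(\Delta_i-\Delta_j)=2\rho z.
\]
By (b), $w_i\leq D/\Delta_i\leq24K\rho\,\Theta/\Delta_i$. Moreover,
$\Theta/\Delta_i=1+m_i/\Delta_i\leq1+m_i/z$.

(d) Let $\chi_a=\pE[(\theta_k-m_k)\ind\{I=a\}]=p_a(m_{k|a}-m_k)$. By (\ref{dbounds}),
\[
g_k\leq\frac1{m_k(1-m_k)}\sum_a\frac{\chi_a^2}{p_a}.
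\]
For each $a$ there is an event $E_a$ such that
\[
|\chi_a|=\bigl|\pE[(\theta_k-m_k)\ind_{E_a}]\bigr|,\qquad
\pP(E_a)\leq\min(p_a,p_k,1-p_k).
\]
If $a=k$, take the less likely of $\{I=k\}$ and its complement. If $a\neq k$ and
$p_a\leq p_k$, take $\{I=a\}$. If $a\neq k$ and $p_a>p_k$, let $J$ be the best arm other
than $k$, and take $\{I=k,J=a\}$. This last choice works because $\{J=a\}$ is independent
of $\theta_k$ and is the disjoint union of $\{I=a\}$ and $\{I=k,J=a\}$.

H\"older's inequality and Proposition~\ref{prop1}(a) with $r=2/\epsilon$ give
\[
\chi_a^2\leq C\,\frac{m_k(1-m_k)}{n_k+1}\,\pP(E_a)^{2-\epsilon}.
\]
Since $\pP(E_a)^{2-\epsilon}\leq p_a\min(p_k,1-p_k)^{1-\epsilon}$, summing over $a$
proves (d). $\Box$

\vspace*{5mm}

\noindent{\bf Proofs for Section~\ref{secregret}.}

\medskip

{\em Proof of Example~\ref{ex1}.}
In their Supporting Information, Fudenberg, He and Imhof (2017) show that under the
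prior proportional to $e^{-1/\theta}$, the posterior mean after any $n$ outcomes is at
least $1/(8\sqrt{\max(1,n)})$. So $m_2\geq1/(8\sqrt T)$ throughout the first $T$ periods.
By Markov's inequality, the event $S_{1,T}\leq T^{1/8}$ has probability tending to $1$. On
this event, if $n_1\geq T^{3/4}$ and $T$ is large, then
$m_1\leq2T^{-5/8}\leq1/(16\sqrt T)$. Thus $z=m_2-m_1\geq1/(16\sqrt T)\geq m_1$. Parts (c)
and (d) of Proposition~\ref{prop2} give $w_1\leq C/(n_1z)\leq CT^{-1/4}$. Hence
$\expe_Xn_1(T)\leq CT^{3/4}$ on the event, and the claim follows. $\Box$

\bigskip

{\em Proof of Example~\ref{ex2}.}
Let $\mu=(0.6,0.5,0.5)$, let $\mu'$ be the parameter in the example, and put
$Y=1-n_1(T)/T\in[0,1]$. At $\mu$ we have $\kappa/2<0.661$, so Theorem~\ref{thm3} gives
$\expe_\mu Y\geq T^{-0.662}$ for large $T$. Let $Q$ be the likelihood ratio of $\mu$ to
$\mu'$ for the first $T$ outcomes of arm $3$. For fixed $r>1$,
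\[
\expe_{\mu'}Q^r=\Bigl[\tfrac12(1-2T^{-1/2})^{1-r}+\tfrac12(1+2T^{-1/2})^{1-r}\Bigr]^T
=[1+O(1/T)]^T,
\]
which is bounded. By H\"older's inequality,
$\expe_\mu Y=\expe_{\mu'}(QY)\leq C(\expe_{\mu'}Y)^{1-1/r}$. Choose $r$ with
$0.662\,r/(r-1)<\frac23$. The regret at $\mu'$ is at least $0.1\,T\,\expe_{\mu'}Y$, which
then exceeds $T^{1/3}$ for large $T$. $\Box$

\vspace*{5mm}

\noindent{\bf Proofs of the lemmas in Section~\ref{secproofs}.}

\medskip

{\em Proof of Lemma~\ref{la1}.}
By (\ref{dbounds}),
\begin{equation}\label{dgap}
d(x,y)\geq\xi^2\lambda/8\qquad\text{if }x,y\leq2\lambda\text{ and }|x-y|\geq\xi\lambda.
\end{equation}
The averages $S_{k,n}/n$ form a reverse martingale. By Doob's inequality, Chernoff's bound
for $S_{k,n}/n$ therefore also bounds the probability of the same deviation at any index
$n'\geq n$. So $\prob_\mu(L>n)\leq2Ke^{-\xi^2\lambda n/8}$ for integers $n\geq H/\lambda$,
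and the moments of $\Lambda$ are bounded.

Let $n\geq L$ and $s=S_{k,n}$. Then $|s/n-\mu_k|\leq\xi\lambda$, $s/n\leq2\lambda$ and
$1/n\leq\lambda/H$. Inequality (\ref{fhi}) with $\delta=\xi/4$ gives
\[
|m_{k,n}-s/n|\leq\frac{\xi\lambda}2+\frac{2\gamma\lambda}H\leq\xi\lambda
\]
when $H$ is large. This proves the bound on the mean.

For large $H$ we also have $\gamma_0/n\leq\xi\lambda$, so $(s\pm\gamma_0)/n$ is within
$2\xi\lambda$ of $\mu_k$. Proposition~\ref{prop1}(b) and (\ref{dgap}) give
\[
\Pi_{k,n}(|\theta-\mu_k|\geq3\xi\lambda)\leq Ce^{-\xi^2\lambda n/8},
\]
where $C$ depends only on the prior. Since $\lambda n\geq H$, this is at most $\psi(n)^2$
for large $H$. If $\mu_k<\lambda$, Proposition~\ref{prop1}(b) also gives
\[
\Pi_{k,n}(\theta\geq\lambda-3\xi\lambda)\leq
C\exp\{-n\,d(\mu_k+2\xi\lambda,\lambda-3\xi\lambda)\}.
\]
By uniform continuity, the divergence here is at least $(1-\epsilon)d(\mu_k,\lambda)$ when
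$\xi$ is small. $\Box$

\bigskip

{\em Proof of Lemma~\ref{la2}.}
Put $x_0=\nu+3\xi\lambda$, $x_1=\nu+4\xi\lambda$ and $n_0=\lceil H/\lambda\rceil$. Then
$\eta\lambda\leq x_0<x_1\leq\mu_j-\eta\lambda/2$. Let $\Phi(n,s)$ be the posterior
expectation of $(\theta_j-\nu-2\xi\lambda)^+/\lambda$ after $s$ successes in $n$ trials. We
bound $\Phi$ from below in three cases.

First let $n\geq n_0$ and $s/n\leq x_0$. For $x\in[x_0,x_1]$ we have $nx(1-x)\geq\eta^2$,
$\sqrt{n/x}\geq1/\lambda$ and $d(s/n,x)\leq d(s/n,x_1)$. Integrating the bound of
Proposition~\ref{prop1}(c) over this interval gives
\begin{equation}\label{Phibound}
\Phi(n,s)\geq c_2\exp\{-(1+\epsilon/2)\,n\,d(s/n,x_1)\}
\end{equation}
for some constant $c_2>0$. Next let $n\geq n_0$ and $s/n>x_0$. By (\ref{fhi}) with
$\delta=\xi/4$, the posterior mean is at least $x_0(1-\xi/4-\gamma/H)\geq x_0-\xi\lambda/2$
for large $H$. So $\Phi(n,s)\geq\xi/2$. Finally let $n<n_0$. The function
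$\theta^s(1-\theta)^{n-s-n_0}$ is increasing, so the likelihood ratio order gives
$\Phi(n,s)\geq\Phi(n_0,0)$. Since $n_0d(0,x_1)\leq C$, (\ref{Phibound}) shows that
$\Phi(n_0,0)\geq c$.

The exponents $\kappa_j(\nu)$ are bounded on $\mathcal M(\eta)$, so it is enough to treat $y$
below a small constant. For such $y$, the event $q_j(\nu)<y$ can arise only from the first
case. It then implies that for some $n$,
\[
S_{j,n}/n\leq x_1,\qquad(1+\epsilon/2)\,n\,d(S_{j,n}/n,x_1)\geq\log(c_2/y).
\]
Let $\kappa'=d(0,\mu_j)/d(0,x_1)>1$. The function $x\mapsto d(x,\mu_j)-\kappa'd(x,x_1)$ has
second derivative $(1-\kappa')/[x(1-x)]<0$. It vanishes at $0$ and is positive at $x_1$, so
it is nonnegative on $[0,x_1]$. Hence the same $n$ satisfies
\[
n\,d(S_{j,n}/n,\mu_j)\geq u,\qquad\text{where }u=\frac{\kappa'\log(c_2/y)}{1+\epsilon/2}.
\]

A union bound over $n$ would cost a factor of order $1/\lambda$, so we sum over the number
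of successes instead. For each integer $s\geq0$, let $n(s)$ be the least $n\geq1$ with
$s/n\leq x_1$ and $nd(s/n,\mu_j)\geq u$. If the event occurs at $n$ with $S_{j,n}=s$, then
$n\geq n(s)$, and so $S_{j,n(s)}\leq s$. We have $n(s)\geq s/\lambda$ and
$d(s/n(s),\mu_j)\geq d(x_1,\mu_j)\geq c\lambda$. By Chernoff's inequality,
\[
\prob_\mu(q_j(\nu)<y)\leq\sum_{s\geq0}\min(e^{-u},e^{-cs})\leq C(1+u)e^{-u}.
\]
By uniform continuity, $\kappa'/(1+\epsilon/2)\geq(1-\frac34\epsilon)\kappa_j(\nu)$ when $\xi$
is small. The right-hand side is then at most $Cy^{(1-\epsilon)\kappa_j(\nu)}$. $\Box$

\end{document}
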